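# A short proof of reflexivity for Sobolev spaces on doubling metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Colombo and Di Marino proved that on a complete doubling metric space, with any measure finite on bounded sets, Γ-limits of finite-difference energies are comparable to the Cheeger energy. These limits make $W^{1,q}$ uniformly convex, hence reflexive. Their proof rests on the identification of relaxed slopes with weak upper gradients. We give a short self-contained proof of the full theorem. Reflexivity follows from an explicit interpolation formula, without curves. The comparison with weak upper gradients follows from one Hahn–Banach separation and a time change.

## 1. The theorem

Let $1<q<\infty$ and $p=q/(q-1)$. Let $(X,d)$ be a separable metric space and $m\ne0$ a Borel measure that is finite on bounded sets. Write $L^q=L^q(X,m)$. We assume that $S=\operatorname{supp}m$ is *doubling*: every ball of $S$ is covered by $c_D$ balls of half the radius. Balls are open. The measure need not be doubling, and no Poincaré inequality is assumed. The following notions are those of [ACD].

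**The Sobolev space.** Put $\operatorname{Lip}_af(x)=\lim_{r\downarrow0}\operatorname{Lip}(f,B(x,r))$, with balls taken in the domain of $f$. Let $\operatorname{Lip}_{bs}$ denote the Lipschitz functions with bounded support, and define

$$E_*(u)=\inf\Big\{\liminf_n\|\operatorname{Lip}_af_n\|_q:\ f_n\in \operatorname{Lip}_{bs}(X),\ f_n\to u\text{ in }L^q\Big\}.$$

This is an extended seminorm, lower semicontinuous on $L^q$ by a diagonal argument. The Sobolev space is $W^{1,q}=\{E_*<\infty\}$, with norm $(\|u\|_q^q+E_*(u)^q)^{1/q}$. By weak compactness in $L^q$, it consists exactly of the functions that have a $q$-relaxed slope in the sense of [ACD].

**The Cheeger energy.** Write $e_t(\gamma)=\gamma_t$ and $\int_\gamma g=\int_0^1g(\gamma_t)|\dot\gamma_t|\,dt$. A *test plan* is a Borel probability $\pi$ on $C([0,1],X)$, concentrated on absolutely continuous curves, such that for some constant $C$

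$$\iint_0^1|\dot\gamma_t|^p\,dt\,d\pi<\infty,\qquad (e_t)_\#\pi\le Cm\quad\text{for all }t\in[0,1].$$

A Borel function $g\ge0$ is a *weak upper gradient* of $u$ if

$$|u(\gamma_1)-u(\gamma_0)|\le\int_\gamma g<\infty \tag{1}$$

holds $\pi$-a.e. for every test plan $\pi$. Let $E_w(u)$ be the infimum of $\|g\|_q$ over such $g$. This is the $L^q$ norm of the minimal weak upper gradient $|\nabla u|_{w,q}$. The Cheeger energy $\mathrm{Ch}_q$ equals $E_w^q$ on $W^{1,q}$ and $+\infty$ elsewhere.

**The discrete energies.** For each $\delta\in(0,1)$ fix a countable Borel partition $(A_i)$ of $S$ and points $z_i\in S$ such that

$$d(z_i,z_j)>\delta\quad(i\ne j),\qquad S\cap B(z_i,\delta/3)\subset A_i\subset B(z_i,5\delta/4).$$

For example, take a maximal set of points at mutual distances greater than $\delta$, and assign each point of $S$ to the first nearest $z_i$. Write $j\sim i$ if $\operatorname{dist}(A_i,A_j)<\delta$. Let $\bar u_i$ be the mean of $u$ on $A_i$. On $A_i$ set

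$$P_\delta u=\bar u_i,\qquad D_\delta u=\frac1\delta\Big(\sum_{j\sim i}|\bar u_j-\bar u_i|^q\Big)^{1/q},$$

and define $F_\delta(u)=\|D_\delta u\|_q^q\in[0,\infty]$.

A functional $F$ is the *Γ-limit* of $F_{\delta_k}$ if $F(u)\le\liminf_k F_{\delta_k}(u_k)$ whenever $u_k\to u$ in $L^q$, and every $u$ has a *recovery sequence* $u_k\to u$ with $F_{\delta_k}(u_k)\to F(u)$.

**Theorem.** *Let $F$ be the Γ-limit of $F_{\delta_k}$ for some sequence $\delta_k\to0$, and let $\eta=6^qc_D^3$.*

**(a)** *$E_*^q\le F\le\eta E_*^q$ on $L^q$.*

**(b)** *$N(u)=(\|u\|_q^q+F(u))^{1/q}$ is an equivalent, complete, uniformly convex norm on $W^{1,q}$. If $q=2$, then $F(u+v)+F(u-v)=2F(u)+2F(v)$ on $W^{1,2}$.*

**(c)** *$W^{1,q}$ is reflexive.*

**(d)** *If $S$ is complete, then $\mathrm{Ch}_q\le F\le\eta\,\mathrm{Ch}_q$ on $L^q$. In particular, $W^{1,q}$ is also reflexive with the norm $(\|u\|_q^q+\mathrm{Ch}_q(u))^{1/q}$.*

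This contains Theorem 7.4 and Corollary 7.5 of [ACD], where gradients are defined on complete spaces. Completeness cannot be dropped in (d). On the irrationals of $[0,1]$ with Lebesgue measure all curves are constant, so $E_w=0$, while $E_*$ is the usual Sobolev seminorm.

## 2. Earlier proofs and what is new

Cheeger [C] proved reflexivity for doubling measures supporting a Poincaré inequality. Elementary proofs under those hypotheses were given by Durand-Cartagena and Shanmugalingam [DS] and by Alvarado, Hajłasz and Malý [AHM]. The theorem for doubling metrics is due to [ACD]. Eriksson-Bique and Soultanis [ES] extended reflexivity to spaces of finite Hausdorff dimension by constructing a differentiable structure.

The proof in [ACD] bounds $F$ above by $\eta E_*^q$. It bounds $F$ below by $4^{-q}E_w^q$, using discrete upper gradients and a stability theorem for them. To close the gap it needs the identity $E_*=E_w$ of Ambrosio, Gigli and Savaré [AGS], proved with gradient flows, the Hopf–Lax semigroup and optimal transport. That identity now has other proofs:

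- Savaré [S] uses minimax and two representations of the dual Cheeger energy.
- Eriksson-Bique [EB] uses discrete paths and starts from Newtonian upper gradients. Passing to test plans takes a further duality theorem for the modulus [ADS, AILP].
- Lučić and Pasqualetto [LP] use smooth analysis in Banach spaces and the superposition principle for normal currents.

The present proof makes two simplifications.

1. **Reflexivity needs no identification theorem.** Lemma 1 interpolates the cell averages by a function whose asymptotic Lipschitz constant is bounded pointwise by the discrete gradient, up to a factor arbitrarily close to 1. This gives $E_*^q\le F$ directly. Parts (a)–(c) therefore use no curves, upper gradients or plans. The lower constant also improves from $4^{-q}$ to $1$.

2. **The comparison with $E_w$ needs only one separation argument.** We prove the required case of the identification from scratch. Hahn–Banach produces two continuous approximations of $u$, and an infimum over curves places a Lipschitz function between them. No flow, transport duality, superposition principle, modulus or limit of discrete paths is used.

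Several ideas are borrowed. The upper bound in (a) and the use of Clarkson's inequalities come from [ACD], and are reproved here. Lemma 1 plays the role of a classical discrete convolution. It is built from suprema over balls, which were used for perimeters in [ADG]. In Section 4, duality follows the spirit of [S], a Banach space embedding is also used in [LP], the time change adapts an idea of [ADS], and the infimum formula appears in [C]; see also [EB].

We use basic measure theory and functional analysis, McShane's Lipschitz extension, the elementary properties of line integrals, and three classical facts:

- On a separable metric space, every sequence of functionals has a Γ-convergent subsequence, and Γ-limits are lower semicontinuous [DM, Theorem 8.5 and Proposition 6.8]. In particular, an $F$ as in the Theorem exists.
- In any $L^q$ space, with $r=\max\{p,q\}$, Clarkson's inequalities [Cl] give
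$$\|x+y\|^r+\|x-y\|^r\le2^r\max\{\|x\|,\|y\|\}^r. \tag{2}$$
- Uniformly convex Banach spaces are reflexive (Milman–Pettis).

## 3. Reflexivity without curves

We begin with three routine observations.

*Neighbours.* By doubling, a bounded set meets only finitely many cells. Moreover, each $i$ has at most $c_D^3$ neighbours $j\sim i$. Indeed, their points $z_j$ lie in $S\cap B(z_i,4\delta)$. This set is covered by $c_D^3$ balls of radius $\delta/2$, each containing at most one $z_j$.

*Averages.* By Jensen's inequality, $P_\delta$ is a contraction of $L^q$. Also $P_\delta f\to f$ in $L^q$ as $\delta\to0$ for $f$ in the dense subspace $\operatorname{Lip}_{bs}(X)$. Hence $u_k\to u$ implies $P_{\delta_k}u_k\to u$.

*Cut-offs.* Fix $o\in S$. Let $\chi_R:X\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ on $B(o,R)$ and to $0$ outside $B(o,2R)$. For locally Lipschitz $f$,

$$\operatorname{Lip}_a(\chi_Rf)\le\chi_R\operatorname{Lip}_af+|f|/R. \tag{3}$$

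Suppose $f\in L^q$ is Lipschitz on bounded subsets of an open set $U\supset S$. Extend $f|_{U\cap B(o,3R)}$ to a Lipschitz function on $X$ and multiply by $\chi_R$. The result lies in $\operatorname{Lip}_{bs}(X)$ and equals $\chi_Rf$ on $U$. Letting $R\to\infty$ in (3) gives

$$E_*(f)\le\|\operatorname{Lip}_af\|_q. \tag{4}$$

The key step is to take the largest cell average seen in a ball, and then average over the radius.

**Lemma 1.** *Let $u\in L^q$, $\delta\in(0,1)$ and $\lambda>1$. There is a function $f$ on an open set $U\supset S$, Lipschitz on bounded subsets of $U$, such that*

$$|f-P_\delta u|\le\delta D_\delta u\quad\text{and}\quad\operatorname{Lip}_af\le\lambda D_\delta u\qquad\text{on }S.$$

*Proof.* Choose $0<r_0<r_1$ with $r_0+r_1=\delta$ and $r_1-r_0=\delta/\lambda$. Let $U=\{x:\operatorname{dist}(x,S)<r_0\}$. For $x\in U$ and $r\ge r_0$ put

$$V(x,r)=\max\{\bar u_j:\ A_j\cap B(x,r)\ne\emptyset\},\qquad f(x)=\frac1{r_1-r_0}\int_{r_0}^{r_1}V(x,r)\,dr.$$

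The function $V$ is nondecreasing in $r$, and is bounded when $x$ and $r$ range over bounded sets. If $x,y\in U$ and $s=d(x,y)$, then $V(x,r)\le V(y,r+s)$. Hence

$$
\begin{aligned}
\frac\delta\lambda\big(f(x)-f(y)\big)&\le\int_{r_0}^{r_1}\big(V(y,r+s)-V(y,r)\big)\,dr\\
&=\int_0^s\big(V(y,r_1+t)-V(y,r_0+t)\big)\,dt\\
&\le s\,\big(V(y,r_1+s)-V(y,r_0)\big).
\end{aligned}\tag{5}
$$

In particular, $f$ is Lipschitz on bounded subsets of $U$.

Now let $z\in A_i$. The ball $B(z,\delta)$ meets only cells $A_j$ with $j\sim i$. So, for $y\in U$ and $r\ge r_0$,

$$z\in B(y,r)\subset B(z,\delta)\quad\Longrightarrow\quad \bar u_i\le V(y,r)\le\bar u_i+\delta D_\delta u(z). \tag{6}$$

Taking $y=z$ and averaging in $r$ gives the first estimate. If $x,y\in B(z,r_0/3)$, then $s<2r_0/3$, so (6) applies to both $r=r_0$ and $r=r_1+s$. Then (5) gives $f(x)-f(y)\le\lambda D_\delta u(z)\,d(x,y)$, which proves the second estimate. ∎

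**Proof of (a).** For the lower bound, suppose $F(u)<\infty$ and let $u_k\to u$ be a recovery sequence. Apply Lemma 1 to $u_k$ at scale $\delta_k$ to get $f_k$. Then

$$\|f_k-P_{\delta_k}u_k\|_q\le\delta_kF_{\delta_k}(u_k)^{1/q}\to0,$$

so $f_k\to u$ in $L^q$. By lower semicontinuity and (4),

$$E_*(u)\le\liminf_k\|\operatorname{Lip}_af_k\|_q\le\lambda F(u)^{1/q}.$$

Letting $\lambda\downarrow1$ gives $E_*^q\le F$.

For the upper bound, let $f\in\operatorname{Lip}_{bs}(S)$. If $j\sim i$, then $\operatorname{diam}(A_i\cup A_j)<6\delta$. Thus $|\bar f_j-\bar f_i|\le6\delta\operatorname{Lip}(f,B(x,6\delta))$ for $x\in A_i$. Summing over the neighbours gives $D_\delta f(x)^q\le\eta\operatorname{Lip}(f,B(x,6\delta))^q$. By dominated convergence,

$$F(f)\le\liminf_kF_{\delta_k}(f)\le\eta\|\operatorname{Lip}_af\|_q^q\qquad\text{for all }f\in\operatorname{Lip}_{bs}(S). \tag{7}$$

Restriction from $X$ to $S$ does not increase $\operatorname{Lip}_a$, and $F$ is lower semicontinuous. Hence $F\le\eta E_*^q$. ∎

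**Proof of (b) and (c).** The quantity $N_k(u)=(\|u\|_q^q+F_{\delta_k}(u))^{1/q}$ is the norm of

$$\Big(u,\ \big(\delta_k^{-1}m(A_i)^{1/q}(\bar u_j-\bar u_i)\big)_{j\sim i}\Big)$$

in $L^q\oplus_q\ell^q$, which is itself an $L^q$ space. This vector depends linearly on $u$. So, where finite, $N_k$ is a norm satisfying (2).

Homogeneity passes to the Γ-limit. For $u,v\in W^{1,q}$ with recovery sequences $u_k,v_k$, we have

$$N_k(u_k)\to N(u),\qquad N_k(v_k)\to N(v),\qquad N(u\pm v)\le\liminf_kN_k(u_k\pm v_k).$$

Therefore $N$ inherits the triangle inequality and (2), and is a uniformly convex norm. It is equivalent to the Sobolev norm by (a).

If $q=2$, the same passage to the limit in the parallelogram identity for $F_{\delta_k}$ gives $F(u+v)+F(u-v)\le2F(u)+2F(v)$. Applying this to $u+v$ and $u-v$ gives the reverse inequality.

An $N$-Cauchy sequence $(u_n)$ has a limit $u$ in $L^q$. By lower semicontinuity, $N(u-u_n)\le\liminf_lN(u_l-u_n)\to0$ as $n\to\infty$. Thus $N$ is complete, and the Milman–Pettis theorem gives (c). ∎

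## 4. Comparison with weak upper gradients

Assume now that $S$ is complete. Bounded subsets of a doubling space are totally bounded, so closed bounded subsets of $S$ are compact. This is the only consequence of doubling used in the next proposition.

**Proposition 2.** *If $u\in L^q$ has a weak upper gradient $g\in L^q$, then there are $f_n\in\operatorname{Lip}_{bs}(S)$ with $f_n\to u$ in $L^q$ and $\limsup_n\|\operatorname{Lip}_af_n\|_q\le\|g\|_q$.*

*Proof.* Truncating $u$ preserves (1). By a diagonal argument, we may therefore assume that $u$ is Borel and $|u|\le M$ for some $M>0$.

Fix $R,\varepsilon>0$. Let $Z=\{x\in S:d(x,o)\le3R\}$ and $\mu=m|_Z$. We will find a Lipschitz function $f$ on $Z$ such that

$$\|f-u\|_{L^q(\mu)}^q\le(2M)^{q-1}\varepsilon,\qquad\|\operatorname{Lip}_af\|_{L^q(\mu)}\le\|g\|_q+\varepsilon+\varepsilon\mu(Z)^{1/q}. \tag{8}$$

This suffices: extend $\chi_Rf$ by zero to $S$, use (3), and let first $\varepsilon\to0$ and then $R\to\infty$.

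The map $z\mapsto d(z,\cdot)$ embeds $Z$ isometrically in

$$Y=\{\text{1-Lipschitz functions }Z\to[0,\operatorname{diam}Z]\}\subset C(Z).$$

The set $Y$ is convex, and compact by Arzelà–Ascoli. Regard $\mu$ as a measure on $Y$, and extend $u|_Z$ and $g|_Z$ by zero to $Y$. Put $L=2M/\varepsilon$, and let $\mathcal C$ be the compact space of $L$-Lipschitz curves $[0,1]\to Y$, with the uniform metric.

For a Borel probability $\pi$ on $\mathcal C$, define finite measures $\nu_0,\nu_1,\beta$ on $Y$ by

$$\nu_i=(e_i)_\#\pi,\qquad\int\varphi\,d\beta=\int\Big(\int_\gamma\varphi\Big)d\pi(\gamma).$$

**Step 1: a time change.** *If $\nu_0+\nu_1\le C\mu$ and $\beta=w\mu$ with $w\in L^p(\mu)$, then (1) holds $\pi$-a.e.*

Take $w$ Borel, nonnegative and finite everywhere, and let $v=1+w$. We run each curve at speed $v$, after a random delay.

Let $\hat\gamma:[0,\ell]\to Y$ be the arc-length parametrization of $\gamma\in\mathcal C$, and put $\theta(r)=\int_0^r v(\hat\gamma_s)^{-1}ds$. The function $\theta$ is Lipschitz and strictly increasing, and $T:=\theta(\ell)\le L$. Define $\sigma_\gamma=\hat\gamma\circ\theta^{-1}$ on $[0,T]$. Extend it to $\mathbb R$ by $\gamma_0$ on the left and $\gamma_1$ on the right.

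The substitution $t=\theta(r)$ shows that $\theta^{-1}(t)=\int_0^t v(\sigma_\gamma(\tau))\,d\tau$. So $\sigma_\gamma$ is absolutely continuous, with speed $v(\sigma_\gamma)$ on $[0,T]$. The same substitution gives, for Borel $\varphi\ge0$,

$$\int_0^T\varphi(\sigma_\gamma(t))\,dt=\int_\gamma\frac\varphi v,\qquad\int_{\mathbb R}|\dot\sigma_\gamma|^p\,dt=\int_\gamma v^{p-1}. \tag{9}$$

For $s\in[0,1]$ define

$$\xi_{\gamma,s}(t)=\sigma_\gamma\big((L+1)t-s\big),\qquad t\in[0,1].$$

Since $[-s,L+1-s]\supset[0,T]$, this curve has the same endpoints and line integrals as $\gamma$. It is a Borel function of $(\gamma,s)$. Indeed, $\sigma_\gamma(\tau)$ is the value of $\gamma$ at the first $t$ with $\int_{\gamma|[0,t]}v^{-1}\ge\tau$, or at $t=1$ if there is none, and line integrals of Borel functions are Borel in $\gamma$.

Let $\tilde\pi$ be the law of $\xi_{\gamma,s}$ under $\pi\otimes ds$. By (9),

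$$\iint_0^1|\dot\xi_t|^p\,dt\,d\tilde\pi=(L+1)^{p-1}\int v^{p-1}w\,d\mu<\infty.$$

Also by (9), for every $t$ and every Borel $\varphi\ge0$,

$$\int_0^1\varphi(\xi_{\gamma,s}(t))\,ds\le\varphi(\gamma_0)+\varphi(\gamma_1)+\int_\gamma\frac\varphi v.$$

Integrating in $\pi$ gives $(e_t)_\#\tilde\pi\le\nu_0+\nu_1+(w/v)\mu\le(C+1)\mu$. In particular, $\tilde\pi$-a.e. curve lies in the closed set $Z$ at all rational times, hence at all times. Thus $\tilde\pi$ is a test plan on $X$. So (1) holds $\tilde\pi$-a.e., and therefore $\pi$-a.e.

**Step 2: separation.** Let $\mathcal T$ be the set of triples $(a,b,h)\in C(Y)^3$ with $h\ge0$ and

$$\|a-u\|_{L^1(\mu)}+\|b-u\|_{L^1(\mu)}+\|h-g\|_{L^q(\mu)}<\varepsilon.$$

It is convex, and nonempty by the density of continuous functions. We claim that *some triple in $\mathcal T$ satisfies*

$$\Phi_{a,b,h}(\gamma):=a(\gamma_0)-b(\gamma_1)+\int_\gamma h\ \ge\ 0\qquad\text{for every }\gamma\in\mathcal C. \tag{10}$$

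Each $\Phi_{a,b,h}$ is bounded on $\mathcal C$. It is also lower semicontinuous, because $\int_\gamma h$ is the supremum, over partitions of $[0,1]$, of the continuous functions

$$\gamma\mapsto\sum_k d(\gamma_{t_k},\gamma_{t_{k+1}})\min_{[t_k,t_{k+1}]}h\circ\gamma.$$

Suppose the claim fails. Then the nonempty convex set

$$\mathcal K=\{\Psi\in C(\mathcal C):\ \Psi\le\Phi_{a,b,h}\text{ for some }(a,b,h)\in\mathcal T\}$$

is disjoint from the open convex cone of strictly positive functions. By the Hahn–Banach and Riesz theorems, there is a probability $\pi$ on $\mathcal C$ with $\int\Psi\,d\pi\le0$ for all $\Psi\in\mathcal K$. Each $\Phi_{a,b,h}$ is an increasing limit of continuous functions, so

$$\int a\,d\nu_0-\int b\,d\nu_1+\int h\,d\beta\le0\qquad\text{for all }(a,b,h)\in\mathcal T. \tag{11}$$

Fix one triple in $\mathcal T$. The triple $(a+\varphi,b-\varphi,h+\psi)$ also lies in $\mathcal T$ whenever $\varphi,\psi\in C(Y)$ are nonnegative and $\|\varphi\|_{L^1(\mu)}+\|\psi\|_{L^q(\mu)}$ is small enough. By (11) and scaling, there is a constant $C$ such that

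$$\int\varphi\,d(\nu_0+\nu_1)+\int\psi\,d\beta\le C\big(\|\varphi\|_{L^1(\mu)}+\|\psi\|_{L^q(\mu)}\big)$$

for all nonnegative $\varphi,\psi\in C(Y)$. Hence $\nu_0+\nu_1\le C\mu$ and, by $L^q$–$L^p$ duality, $\beta=w\mu$ with $w\in L^p(\mu)$.

It follows that (11) extends to the closure of $\mathcal T$ in $L^1(\mu)\times L^1(\mu)\times L^q(\mu)$. This closure contains $(u+c,u,g)$ for small constants $c>0$. Therefore

$$c+\int\Big(\int_\gamma g\Big)d\pi\le\int\big(u(\gamma_1)-u(\gamma_0)\big)\,d\pi,$$

with all terms finite. This contradicts Step 1 and proves the claim.

**Step 3: a Lipschitz function between the two approximations.** Take a triple satisfying (10), and let $a',b'$ be the truncations of $a,b$ to $[-M,M]$. Then

$$b'(\gamma_1)\le a'(\gamma_0)+\int_\gamma(h+\varepsilon) \tag{12}$$

for every Lipschitz curve $\gamma$ in $Y$. If $\gamma$ has length at most $L$, this follows from (10) after reparametrizing at constant speed, since truncation is nondecreasing and 1-Lipschitz. If $\gamma$ is longer, the integral is at least $\varepsilon L=2M$.

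Define

$$f(y)=\inf\Big\{a'(\gamma_0)+\int_\gamma(h+\varepsilon):\ \gamma\text{ a Lipschitz curve in }Y,\ \gamma_1=y\Big\}.$$

Constant curves and (12) give $b'\le f\le a'$. Thus $|f-u|\le2M$ and $|f-u|\le|a-u|+|b-u|$, which proves the first bound in (8).

Appending a straight segment to a curve gives

$$|f(x)-f(y)|\le d(x,y)\max_{[x,y]}(h+\varepsilon)\qquad(x,y\in Y).$$

So $f$ is Lipschitz and, since $h$ is continuous, $\operatorname{Lip}_af\le h+\varepsilon$. The restriction of $f$ to $Z$ therefore satisfies the second bound in (8). ∎

**Proof of (d).** Proposition 2, inequality (7) and the lower semicontinuity of $F$ give $F\le\eta E_w^q$.

It remains to check the easy inequality $E_w\le E_*$. Suppose $E_*(u)<\infty$. Choose $f_n\in\operatorname{Lip}_{bs}(X)$ with $f_n\to u$ in $L^q$, $\|\operatorname{Lip}_af_n\|_q\to E_*(u)$, and $\operatorname{Lip}_af_n\rightharpoonup g$ weakly in $L^q$. Then $\|g\|_q\le E_*(u)$.

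Let $\pi$ be a test plan. By Hölder's inequality, $h\mapsto\int(\int_\gamma h)\,d\pi$ is a bounded linear functional on $L^q$. Also $f_n\circ e_t\to u\circ e_t$ in $L^q(\pi)$. Integrating $|f_n(\gamma_1)-f_n(\gamma_0)|\le\int_\gamma\operatorname{Lip}_af_n$ and passing to the limit gives

$$\int|u(\gamma_1)-u(\gamma_0)|\,d\pi\le\int\Big(\int_\gamma g\Big)d\pi<\infty.$$

The normalized restriction of $\pi$ to any Borel set of positive measure is again a test plan. Hence (1) holds $\pi$-a.e., and $E_w(u)\le E_*(u)$.

Together with (a), we have proved

$$E_w^q\le E_*^q\le F\le\eta E_w^q\qquad\text{on }L^q.$$

These functionals are therefore finite on the same set, so $\mathrm{Ch}_q=E_w^q$ on all of $L^q$, and (d) follows. ∎
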